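\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{nul}

\begin{document}
\title{Global bifurcations of symmetric periodic orbits via Floer barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an index change along a family of symmetric periodic orbits on fiberwise starshaped hypersurfaces produces a branch of new symmetric periodic orbits which is connected in the energy--action plane, reaches an end of the parameter interval, and obeys an explicit action bound. The index jump may be even and the new orbits may be degenerate. Examples of geodesic flows show that no such branch need exist in phase space. A related example has a blue sky catastrophe that survives all $C^0$-small perturbations, which disproves a conjecture of Savelyev.
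\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Periodic orbits of Hamiltonian systems are usually found by continuation. One follows a known family as the energy varies, and wherever it degenerates one starts to follow the families that split off. H\'enon's exploration of Hill's lunar problem \cite{Henon} is a classical instance. In such computations the new orbits are followed far from the place where they were born, and it is natural to ask what guarantees that this can be done.

For symmetric periodic orbits the birth is explained by a theorem of Kim, Kim and Kwon \cite[Theorem 2.1]{KKK}. They consider a family which is non-degenerate for $\tau\neq0$, is uniformly isolated for $\tau\le 0$, and changes its index at $\tau=0$. Using local Floer homology they find another symmetric periodic orbit for each sufficiently small $\tau>0$, and two families if all nearby orbits are non-degenerate. They name global bifurcation as a possible goal of the Floer theoretic approach.

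Local bifurcation can also be detected by the spectral flow \cite{FPR}. When the index jump equals the nullity, Lu \cite{Lu} has proved Hamiltonian versions of the alternative of Rabinowitz \cite{Rab77}, and Jo and Lee \cite{JL} have described how local Floer complexes change at bifurcations. For \emph{odd} jumps, degree theory gives a global continuum of solutions \cite{Rab71,JSW}, but does not prevent the period from becoming unbounded along it. The contact condition excludes this for families that are graphs over the parameter \cite{BFvK}. The statement one would like to have is the following.

\begin{itemize}
\item[$(*)$] \emph{Whenever the index changes, a connected set of new symmetric periodic orbits of bounded action splits off, and it continues to an end of the parameter interval or to another degenerate orbit of the given family.}
\end{itemize}

In this paper we show that $(*)$ is false in phase space, for every value of the jump (Theorem \ref{thm:examples}). On the other hand, for the families considered in \cite{KKK}, with a proviso on even covers, it is true in the plane of parameter and action, for every value of the jump (Theorem \ref{thm:main}). The parameter interval may have any length, and neither isolation nor non-degeneracy of the new orbits is needed.

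The idea of following critical values in place of critical points is due to Amster, Benevieri and Haddad \cite{ABH}, who obtain a global alternative of Rabinowitz type for critical values of functionals on Banach spaces. An alternative of that type lets the branch escape to infinite action, or stop when it meets the action of the given family again, which may happen by mere coincidence. Theorem \ref{thm:main} excludes both possibilities, and it also controls the number and the indices of the new orbits.

Our tool is the barcode of wrapped Floer homology. Tracking bars along a family is the idea behind vineyards \cite{CEM} and rulings of Legendrian fronts \cite{CP}, and orienting families of orbits by their index goes back to \cite{MY}. That even jumps need not produce continua of solutions was found by B\"ohme \cite{Bohme} for abstract gradient problems; see also \cite{Toland}. Our blue sky catastrophes are modelled on homoclinic snaking \cite{WC,Snakes}.

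\section{Statement of the results}

\subsection{Setup}
Let $N$ be a closed connected manifold of dimension $n\geq2$ with an involution whose fixed point set $Q$ is non-empty and connected. The cotangent lift of the involution, composed with fiberwise multiplication by $-1$, is an anti-symplectic involution $\rho$ of $T^*N$ whose fixed point set is the conormal bundle $N^*Q$.

Let $I=[\tau_-,\tau_+]$ with $\tau_-<0<\tau_+$, and let $\{\Sigma_\tau\}_{\tau\in I}$ be a smooth family of $\rho$-invariant fiberwise starshaped hypersurfaces. Radial projection identifies $\Sigma_\tau$ with the cosphere bundle $M$, and $\Sigma_\tau\cap N^*Q$ with a fixed Legendrian $\cL\subset M$. The Liouville form induces contact forms $\alpha_\tau=e^{h_\tau}\alpha_0$ on $M$. We put
\[
\ell:=\int_I\max_M|\partial_\tau h_\tau|\,d\tau .
\]

A \emph{chord} is a Reeb trajectory $c\colon[0,\eta]\to M$ with both ends on $\cL$. Its \emph{length} $\eta>0$ is its action. Chords are topologized by $(c(0),\eta)\in\cL\times(0,\infty)$. The nullity $\nul(c)$ is the dimension of the intersection of $T_{c(\eta)}\cL$ with the image of $T_{c(0)}\cL$ under the linearized flow, and $c$ is \emph{non-degenerate} if $\nul(c)=0$. As in \cite{KKK}, the index is $\mu(c)=\mu_{\mathrm{RS}}(c)-\frac{n-1}{2}$, where $\mu_{\mathrm{RS}}$ is the Robbin--Salamon index \cite{RS}. We say that $c$ \emph{carries the index} $j\in\Z$ if $|j-\mu(c)|\le\frac12\nul(c)$. For a non-degenerate chord this just means $\mu(c)=j$.

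A \emph{symmetric periodic orbit} $(x,2\eta)$ is a closed Reeb orbit with $\rho$-invariant image, taken up to time shift, together with a period $2\eta$. Since $\rho$ acts on the image as a reflection, the orbit meets $\cL$ in exactly two points. The chords $c,c^*$ of length $\eta$ starting at these points are its \emph{half-chords}. Every chord is a half-chord of exactly one symmetric periodic orbit. We call $x$ non-degenerate if both half-chords are. If $x$ is simple, or any odd cover of a simple orbit, then $\rho$ and time reversal exchange $c$ and $c^*$, so that they have the same index and nullity.

Throughout, $\{(x_\tau,2\eta_\tau)\}_{\tau\in I}$ is a family of symmetric periodic orbits on $\Sigma_\tau$ whose half-chords $c_\tau,c_\tau^*$ depend continuously on $\tau$. All other chords and symmetric periodic orbits on $\Sigma_\tau$ are called \emph{new}.

\begin{definition}
The \emph{action diagram} of the family is the subset
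\[
\{(\tau,\sigma)\mid \Sigma_\tau\text{ has a new chord of length }\sigma\}\ \cup\ \{(\tau,\eta_\tau)\mid x_\tau\text{ is degenerate}\}
\]
of $I\times(0,\infty)$. A \emph{branch} is a compact connected subset $\Gamma$ of the action diagram which contains $(0,\eta_0)$. It \emph{reaches} $\tau$ if it meets $\{\tau\}\times(0,\infty)$. A chord of length $\sigma$ on $\Sigma_\tau$ is said to \emph{lie over} $(\tau,\sigma)$.
\end{definition}

When $\tau$ is the energy, the action diagram is the usual plot of action against energy.

\subsection{Global bifurcations}
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $x_\tau$ is non-degenerate for $\tau\ne0$, and that its half-chords have index $k$ for $\tau<0$ and index $k+p$ for $\tau>0$, where $p\neq0$. Then there is a branch $\Gamma$ with the following properties.
\begin{enumerate}
\item $\Gamma$ reaches $\tau_-$ or $\tau_+$.
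\item Every $(\tau,\sigma)\in\Gamma$ satisfies
\begin{equation}\label{eq:bound}
e^{-2\ell}\min_{t\in I}\eta_t\ \le\ \sigma\ \le\ e^{2\ell}\max_{t\in I}\eta_t .
\end{equation}
\item Over every point of $\Gamma\setminus\{(0,\eta_0)\}$ lies a new chord which carries an index at distance at most one from $k$ or from $k+p$.
\item Suppose that $\Gamma$ does not reach $\tau_-$, and let $\tau\in(0,\tau_+]$. Then some new chord on $\Sigma_\tau$ over $\Gamma$ carries one of the indices $k+p\pm1$. If $|p|\geq2$, then also some new chord on $\Sigma_\tau$ over $\Gamma$ carries the index $k$. If the chords on $\Sigma_\tau$ over $\Gamma$ are non-degenerate, then they yield at least two new symmetric periodic orbits. The same holds with the two sides of $0$, and $k$ and $k+p$, interchanged.
\end{enumerate}
\end{theorem}

In particular, new symmetric periodic orbits of controlled action and index exist for \emph{every} $\tau\in(0,\tau_+]$ or for \emph{every} $\tau\in[\tau_-,0)$. In the analytic case we obtain finitely many continuous families of orbits, fitting together in energy and action.

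\begin{corollary}\label{cor:analytic}
In Theorem \ref{thm:main}, assume that $N$, the involution and the family $\Sigma_\tau$ are real-analytic. Then there are finitely many continuous paths of pairs $(\tau,d)$, where $d$ is a chord on $\Sigma_\tau$ satisfying \eqref{eq:bound} which is new or equal to $c_0$ or $c_0^*$, such that the first path starts over $(0,\eta_0)$, each further path starts over the point where the preceding one ends, and the last path ends at $\tau=\tau_-$ or $\tau=\tau_+$.
\end{corollary}

The next result allows further degeneracies along the family, and even covers whose half-chords have different indices.

\begin{theorem}\label{thm:alternative}
Suppose that $x_\tau$ is non-degenerate for all small $\tau\neq0$, that the unordered pair $\{\mu(c_\tau),\mu(c_\tau^*)\}$ changes at $\tau=0$, and that its two members have the same parity on at least one side of $0$. Then there is a branch $\Gamma$ satisfying \eqref{eq:bound} and one of the following.
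\begin{enumerate}
\item $\Gamma$ reaches $\tau_-$ or $\tau_+$.
\item $\Gamma$ contains a point $(\tau,\eta_\tau)$ with $\tau\neq0$ and $x_\tau$ degenerate.
\item The four indices at the two sides of $0$ have the same parity, and $\Gamma$ contains a point $(\tau,\eta_\tau)$ at which $x_\tau$ is non-degenerate and has a half-chord with index of the other parity.
\end{enumerate}
If $x_\tau$ is non-degenerate for all $\tau\ne0$, then \textup{(1)} holds.
\end{theorem}

The method also localizes in phase space. We say that $c_\tau$ is \emph{uniformly isolated for $\tau\le0$} if some neighborhood of $c_0$ contains, for each $\tau\le0$, no chord on $\Sigma_\tau$ other than $c_\tau$.

\begin{theorem}\label{thm:local}
Let $c_\tau$ be a continuous family of chords of length $\eta_\tau$, non-degenerate for $\tau\neq0$, whose index changes from $k$ to $k+p\neq k$ at $\tau=0$. Suppose that $c_0$ is isolated among the chords on $\Sigma_0$, and let $U$ be a neighborhood of $c_0$. For every small $\delta>0$ there is a compact connected set $\Gamma\subset[-\delta,\delta]\times(0,\infty)$ which contains $(0,\eta_0)$ and reaches $-\delta$ or $\delta$, such that over every other point $(\tau,\sigma)\in\Gamma$ lies a chord in $U\setminus\{c_\tau\}$. Assertion \textup{(4)} of Theorem \ref{thm:main} holds for these chords, with two chords in place of two orbits.
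\end{theorem}

If $c_\tau$ is uniformly isolated for $\tau\le 0$ and $U$ is small, then $\Gamma$ cannot reach $-\delta$. We recover the bifurcating orbits of \cite[Theorem 2.1]{KKK} and learn that their actions contain a continuum, however degenerate they are.

\begin{remark}
\begin{enumerate}
\item For odd covers the hypothesis of Theorem \ref{thm:alternative} only says that $0$ is an isolated degeneracy at which the index changes. For even covers that do not satisfy it, we prove only the local Theorem \ref{thm:local}. The two chords found there may then belong to one orbit, as in period doubling.
\item We do not claim that the exponent $2\ell$ in \eqref{eq:bound} is optimal.
\item The results apply to the planar restricted three-body problem below the first critical value. After Moser regularization, the bounded components of its energy levels are fiberwise starshaped in $T^*S^2$ \cite{AFKP}, and its reversing symmetry is of the above form \cite{FvK}.
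\end{enumerate}
\end{remark}

\subsection{Examples: failure of continuation in phase space}
Take the space of all pairs $(\tau,d)$, where $d$ is a chord on $\Sigma_\tau$, and remove $(\tau,c_\tau)$ and $(\tau,c_\tau^*)$ for $\tau\neq0$. Let $\mathcal C$ be the connected component of $(0,c_0)$ in what remains.

\begin{theorem}\label{thm:examples}
Each of the following occurs for the geodesic flows of a smooth family of metrics on $S^n$ invariant under the reflection in the equator, and for a family of simple orbits $x_\tau$ which satisfies the hypotheses of Theorem \ref{thm:main} and is uniformly isolated for $\tau\le0$.
\begin{enumerate}
\item $p$ is any non-zero even integer, $n=|p|+1$, and $\mathcal C$ is a single point.
\item $p$ is any non-zero integer, $n=|p|+2$, and $\mathcal C$ stays in the range $0\le\tau<\tau_+$ but contains arbitrarily long chords.
\item $p=\pm1$, $n=3$, and for every small $\tau>0$ there is exactly one new chord near $c_0$.
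\end{enumerate}
\end{theorem}

By (1) and (2), passing to the action diagram cannot be avoided. By (3), non-degeneracy cannot be dropped from the count of two in Theorem \ref{thm:local} or in \cite{KKK}. In this example the jump is smaller than the nullity, so \cite{Lu} does not apply.

The behavior in (2) is a blue sky catastrophe. Savelyev conjectured that for a family of Reeb vector fields such catastrophes can always be removed by a $C^0$-small perturbation through vector fields with the same endpoints \cite[Conjecture 1]{Sav17}; see also \cite{Sav26}. The mechanism behind (2) shows that this is not so.

\begin{theorem}\label{thm:stable}
There are a smooth family $\{g_\tau\}_{\tau\in[0,3]}$ of metrics on the Klein bottle, invariant under a fixed involution, a symmetric closed geodesic $x$ of $g_0$, and $\delta>0$ with the following property. Let $X_\tau$ be the geodesic vector fields on the cosphere bundle, and let $X'_\tau$ be any smooth family of vector fields with $X_0'=X_0$ and $\|X_\tau'-X_\tau\|_{C^0}<\delta$. Then $(0,x)$ lies in a connected set of pairs $(\tau,y)$, with $y$ a closed orbit of $X_\tau'$, on which the period is unbounded.
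\end{theorem}

\subsection{Outline of the proofs}
We subdivide $I$ finely and make the contact forms at the division points non-degenerate. Chords are then endpoints of bars, and the stability theorem matches the bars at neighboring division points. This arranges the chords into disjoint paths, oriented by the parity of the index, along which the action varies by a bounded amount. Next we cut the given family out of these paths and reconnect the loose ends. The ends fit together everywhere except at $\tau=0$, where some outgoing ends are left over. For even $p$ this surplus appears only after we restrict to bars of suitable degrees. The paths starting there cannot stop before the boundary of $I$, and $\Gamma$ is their limit.

\section{Wrapped Floer theory}

\subsection{Barcodes}
Call a contact form $\alpha=e^h\alpha_0$ on $M$ non-degenerate if all its chords are. We do not require $\alpha$ to be symmetric. Such forms are $C^\infty$-dense, and each has finitely many chords below any given length. Put $\dist(e^h\alpha_0,e^{h'}\alpha_0)=\max|h-h'|$. The implicit function theorem and the localization property of the index \cite{RS} give the following.
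\begin{itemize}
\item[(C1)] A non-degenerate chord has a neighborhood in which every nearby contact form has exactly one chord, and this chord is non-degenerate of the same index.
\item[(C2)] If $\alpha_\nu\to\alpha$ in $C^\infty$, and non-degenerate chords $d_\nu$ of $\alpha_\nu$ converge to a chord $d$ of $\alpha$, then $d$ carries the index $\mu(d_\nu)$ for all large $\nu$.
\end{itemize}

Let $r_\alpha$ be the fiberwise homogeneous function of degree one which equals $1$ on the hypersurface corresponding to $\alpha$. If $e^a$ is not the length of a chord, let $V^a(\alpha)$ be the Floer homology of $N^*Q$ over $\Z_2$ for a Hamiltonian equal to $e^ar_\alpha$ outside a compact set. It is finite-dimensional and $\Z$-graded. We use two standard properties of this filtered wrapped Floer homology; see \cite{AS,Ritter,AM,Fer}, and \cite{APS} for the grading.
\begin{itemize}
\item If $e^ar_\alpha\le e^{a'}r_{\alpha'}$, there is a continuation map $V^a(\alpha)\to V^{a'}(\alpha')$. These maps preserve the degree and are compatible with composition.
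\item If $\alpha$ is non-degenerate and $a<a'$, the map $V^a(\alpha)\to V^{a'}(\alpha)$ fits into a long exact sequence. Its third term is the homology of a complex generated by the chords with length in $(e^a,e^{a'})$, graded by $\mu$ after a global shift of degrees, whose differential strictly decreases length.
\end{itemize}
Hence for non-degenerate $\alpha$ the persistence module $a\mapsto V^a(\alpha)$ has in each degree a barcode, whose bars may be infinite at either end. The second property, applied to short intervals $(a,a')$, gives (B1) below. By the first, the modules of $\alpha$ and $\alpha'$ are $\eps$-interleaved if $\dist(\alpha,\alpha')<\eps$, and the stability theorem \cite{BL} gives (B2).
\begin{itemize}
\item[(B1)] There is a bijection between the chords of $\alpha$ and the finite endpoints of bars. A chord of length $\sigma$ and index $j$ corresponds to an endpoint $\log\sigma$, which is either the left end of a bar of degree $j$ or the right end of a bar of degree $j-1$.
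\item[(B2)] If $\dist(\alpha,\alpha')<\eps$, there is a degree-preserving partial matching of the bars of $\alpha$ and $\alpha'$ such that unmatched bars have length at most $2\eps$, and corresponding ends of matched bars are both infinite or differ by at most $\eps$.
\end{itemize}

\subsection{Following the ends of bars}
Let $c^1_\tau,\dots,c^m_\tau$, $\tau\in I$, be continuous families of pairwise distinct chords with a common length $\eta_\tau$. Call $\tau$ degenerate if one of the $c^a_\tau$ is degenerate, and define new chords and branches accordingly.

Fix an interval $J\subset\Z$. Call $j\in\Z$ \emph{inner} if both $j-1$ and $j$ belong to $J$, and \emph{ambiguous} if exactly one of them does. Let $E$ be the set of $\tau\neq0$ which are degenerate or for which some $\mu(c^a_\tau)$ is ambiguous. Assume that $E$ does not accumulate at $0$. Then $E$ is compact by (C1). For small $\pm\tau>0$ let $e_\pm$ be the sum of $(-1)^{\mu(c^a_\tau)}$ over those $a$ for which $\mu(c^a_\tau)$ is inner, and put $\Delta=e_--e_+$.

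\begin{proposition}\label{prop:key}
If $\Delta\neq0$, there is a branch $\Gamma$ satisfying \eqref{eq:bound} with the following properties.
\begin{itemize}
\item[(a)] Over every point of $\Gamma$, except possibly the points $(\tau,\eta_\tau)$ with $\tau$ degenerate, lies a new chord carrying an index in $J\cup(J+1)$.
\item[(b)] $\Gamma$ reaches $\tau_-$ or $\tau_+$, or contains a point $(\tau,\eta_\tau)$ with $\tau\in E$.
\item[(c)] Suppose that $E=\emptyset$ and $\Gamma$ does not reach $\tau_-$. For every $\tau\in(0,\tau_+]$ there are new chords $d^1,\dots,d^{|\Delta|}$ on $\Sigma_\tau$ over $\Gamma$, each carrying some index $j\in J\cup(J+1)$ with $(-1)^j=\sign\Delta$. If they are non-degenerate, they are pairwise distinct.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\nu$ be large. The symbol $o(1)$ refers to $\nu\to\infty$ and is uniform in all other choices.

\smallskip
\emph{Step 1: discretization.} Choose a partition $\tau_-=t_0<\dots<t_K=\tau_+$ of mesh less than $1/\nu$ which avoids $0$, and call $S_i=[t_i,t_{i+1}]$ a \emph{slab}. For each $i$ choose a non-degenerate form $\beta_i$ within $1/\nu$ of $\alpha_{t_i}$ in $C^\nu$, so close that the following holds.
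\begin{itemize}
\item There are $\eps_i>\dist(\beta_i,\beta_{i+1})$ with $\sum\eps_i\le\ell+o(1)$ and $\max\eps_i=o(1)$.
\item If $t_i$ is not degenerate, the chords $c^a_{t_i}$ continue to $m$ distinct chords of $\beta_i$, at distance less than $1/\nu$ and with the same indices. We call these chords \emph{trivial}.
\end{itemize}
Fix a bijection as in (B1) for each $\beta_i$. A \emph{vertex of level $i$} is a chord of $\beta_i$ which corresponds to an end of a bar with degree in $J$. Its \emph{position} is $(t_i,\log\sigma)$, where $\sigma$ is its length. The index of a vertex lies in $J\cup(J+1)$. A chord whose index is not ambiguous is a vertex if and only if its index is inner. Call a vertex \emph{positive} if $(-1)^\mu=\sign\Delta$, and \emph{negative} otherwise.

\smallskip
\emph{Step 2: a bijection in each slab.} The \emph{entrances} of $S_i$ are the positive vertices of level $i$ and the negative vertices of level $i+1$. The other vertices of these two levels are the \emph{exits} of $S_i$. Choose a matching as in (B2) between the bars of $\beta_i$ and $\beta_{i+1}$. Corresponding finite ends of matched bars have different levels and the same index. The two ends of an unmatched bar have the same level and adjacent indices. In both cases one is an entrance and the other is an exit. Sending the former to the latter defines a bijection $\Phi_i$ from the entrances to the exits of $S_i$, which changes $\log\sigma$ by at most $2\eps_i$.

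\smallskip
\emph{Step 3: separating the trivial vertices.} Let $S_i$ be disjoint from $E$. If $0\notin S_i$, each $\mu(c^a_\tau)$ is constant on $S_i$ and not ambiguous, so $S_i$ has as many trivial entrances as trivial exits. The slab containing $0$ is disjoint from $E$ for large $\nu$, and it has $|\Delta|$ more trivial entrances than trivial exits.

Suppose that some trivial exit $w'$ of $S_i$ has a non-trivial preimage $v$. By this count there is a trivial entrance $w$ with a non-trivial image $v'$. Redefine $\Phi_i(w)=w'$ and $\Phi_i(v)=v'$, and call the step $v\mapsto v'$ \emph{modified}. The positions of $v$ and $v'$ are within $o(1)$ of $(t_i,\log\eta_{t_i})$. After at most $m$ such changes every trivial exit has a trivial preimage. In the slabs that meet $E$ we change nothing.

\smallskip
\emph{Step 4: paths.} A vertex of level $0<i<K$ is an entrance of exactly one slab and an exit of exactly one slab. So the $\Phi_i$ combine to an injective map $\Phi$, defined on all vertices except some of level $0$ or $K$. In the slab containing $0$ there are exactly $|\Delta|$ trivial entrances $w$ with non-trivial image. For each of them consider the path
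\[
\Phi(w),\ \Phi^2(w),\ \dots,
\]
continued as long as it is defined and non-trivial. Since $\Phi$ is injective and the $w$ are trivial, these paths have no repetitions and are pairwise disjoint.

A run of unmodified steps stays within one chain of successively matched bars. Such a chain has at most one bar at each level, so its steps in $S_i$ change $\log\sigma$ by at most $2\eps_i$ in total. Every maximal run begins at the start of the path or just after a modified step, hence within $o(1)$ of the graph of $\log\eta_\tau$. Therefore every vertex of a path satisfies
\[
\min_t\log\eta_t-2\ell-o(1)\le\log\sigma\le\max_t\log\eta_t+2\ell+o(1).
\]
In particular the paths are finite. A path ends either at level $0$ or $K$, or because its next vertex is trivial. By Step 3 the latter can happen only in a slab that meets $E$.

\smallskip
\emph{Step 5: the limit.} Pass to a subsequence along which the set of positions of each of the $|\Delta|$ paths converges in the Hausdorff metric. Consecutive positions are $o(1)$ apart and the paths start within $o(1)$ of $(0,\log\eta_0)$. So each limit is compact, connected, and contains this point. Let $\Gamma$ be the union of the limits, written in the coordinates $(\tau,\sigma)$. Step 4 gives \eqref{eq:bound} and (b).

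Let $(\tau,\sigma)\in\Gamma$. Since $\cL$ is compact, a subsequence of vertices on the paths converges to a chord $d$ over $(\tau,\sigma)$. By (C2), $d$ carries an index in $J\cup(J+1)$. If $\tau$ were not degenerate and $d=c^a_\tau$, then by (C1) these vertices would be trivial for large $\nu$, which they are not. This proves (a). Since $\Delta\ne0$ forces $0$ to be degenerate, it also shows that $\Gamma$ is a branch.

Under the assumptions of (c), all paths end at level $K$ for large $\nu$. Choose $i=i(\nu)$ with $t_i>0$ and $t_i\to\tau$. The first vertex of level $i$ on a path is an exit of $S_{i-1}$, so it is positive. We obtain $|\Delta|$ distinct positive vertices of level $i$. Along a subsequence they converge to chords $d^1,\dots,d^{|\Delta|}$, which are new by the preceding paragraph and carry the required indices by (C2). By (C1), two distinct vertices of one level cannot converge to the same non-degenerate chord.
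\end{proof}

\begin{remark}\label{rem:morse}
The proof uses only compactness, the density of non-degenerate data, (C1), (C2), (B1) and (B2). It therefore applies verbatim to a smooth family of functions $\psi_\tau$ on a closed manifold and the barcodes of their sublevel sets. Critical points, critical values and Morse indices replace chords, logarithms of lengths and $\mu$, and $\ell=\int\max|\partial_\tau\psi_\tau|\,d\tau$.
\end{remark}

\section{Proofs of the theorems and of the corollary}

\subsection{Existence of branches}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:key} to the two families $c_\tau,c_\tau^*$.

Suppose that $|p|\ge2$. For $J=\{k-1,k\}$ the only inner index is $k$ and the ambiguous ones are $k\pm1$. Hence $E=\emptyset$ and $\Delta=2(-1)^k$. Likewise, for $J=\{k+p-1,k+p\}$ we have $E=\emptyset$ and $\Delta=-2(-1)^{k+p}$. Let $\Gamma$ be the union of the two resulting branches. It satisfies (1)--(3). In the situation of (4), part (c) provides two chords carrying the index $k$ and two chords each carrying one of the indices $k+p\pm1$. If they are non-degenerate, all four are distinct, because $k\neq k+p\pm1$.

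If $|p|=1$, let $k_0=\min(k,k+p)$ and $J=\{k_0-1,k_0,k_0+1\}$. Then $k$ and $k+p$ are inner, $E=\emptyset$ and $\Delta=4(-1)^k$. Again (1)--(3) follow. Part (c) provides four chords, each carrying one of the indices $k+p\pm1$, and they are distinct if non-degenerate.

In both cases four distinct new chords yield at least two new orbits, since an orbit has two half-chords. The last sentence of (4) follows from the same argument for the left side, where in Step 5 the first vertex of a given level $i$ with $t_i<0$ is an exit of $S_i$, hence negative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
The set of $(\tau,d(0),\sigma)$, where $d$ is a chord on $\Sigma_\tau$ whose length $\sigma$ satisfies \eqref{eq:bound}, is compact and semianalytic. By (C1), the chords $c_\tau,c_\tau^*$ with $\tau\neq0$ form connected components of its part over $\tau\neq0$. Removing them leaves a compact subanalytic set $Z$.

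The image of $Z$ in the $(\tau,\sigma)$-plane is compact and subanalytic and contains $\Gamma$. So it contains a subanalytic path from $(0,\eta_0)$ to $\tau=\tau_-$ or $\tau=\tau_+$. By definable choice and the monotonicity theorem \cite[Chapters 3 and 6]{vdD}, this path has a lift to $Z$ which is continuous outside finitely many points and has one-sided limits at these points. The continuous pieces are the required paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternative}]
Suppose that the four indices do not all have the same parity, and take $J=\Z$. No index is ambiguous. One of $e_\pm$ equals $\pm2$ and the other has a different value, so $\Delta\neq0$. Proposition \ref{prop:key}(b) gives (1) or (2).

Otherwise choose an index $j$ which occurs with different multiplicities on the two sides of $0$, and take $J=\{j-1,j\}$. The ambiguous indices $j\pm1$ do not occur near $\tau=0$, and $\Delta\neq0$. Now Proposition \ref{prop:key}(b) gives (1), (2) or (3).

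If $x_\tau$ is non-degenerate for all $\tau\ne0$, the indices are constant on each side of $0$, so (2) and (3) are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Near $c_0(0)$ choose coordinates, depending smoothly on $\tau$, in which $\alpha_\tau=dz-\sum\xi_i\,dq_i$. After a linear symplectic change of $(q,\xi)$, both $\cL$ and its image under the Reeb flow at time $-\eta_0$ are $1$-jet graphs of functions $f^0_\tau$ and $f^1_\tau$ on a ball in $\R^{n-1}$. The chords near $c_0$ correspond to the critical points of $\varphi_\tau=\eta_0+f^1_\tau-f^0_\tau$. Lengths are critical values and the nullities agree. By localization \cite{RS}, $\mu$ agrees with the Morse index of a non-degenerate critical point up to a constant and a fixed sign. The sign is irrelevant, since the assertions are invariant under $\mu\mapsto-\mu$.

Shrink the ball so that the chords in question lie in $U$ and $\varphi_0$ has only one critical point. Extend $\varphi_0$ from a smaller closed ball to a function $\psi_0$ on $S^{n-1}$ whose other critical points are non-degenerate and have values different from $\eta_0$. Put $\psi_\tau=\psi_0+\chi(\varphi_\tau-\varphi_0)$, where $\chi$ is a cut-off function supported in the smaller ball and equal to $1$ near the critical point. For small $\tau$, the critical points of $\psi_\tau$ with value close to $\eta_0$ are exactly those of $\varphi_\tau$.

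Now repeat the proof of Theorem \ref{thm:main} on $[-\delta,\delta]$, using Remark \ref{rem:morse} and the single family $c_\tau$. The values of $\Delta$ are halved. As $\delta\to0$, the action bound confines $\Gamma$ to an arbitrarily small neighborhood of $(0,\eta_0)$, so only critical points of $\varphi_\tau$ occur.
\end{proof}

\subsection{The examples}
For $\theta\in S^1=\R/2\pi\Z$ put
\[
b(t,\theta)=4\sin t\sin\theta-\tfrac12\sin2\theta,\qquad a(\theta)=\arcsin(\tfrac12\cos\theta)\in[-\tfrac\pi6,\tfrac\pi6].
\]
Since $\partial_\theta b=4\sin t\cos\theta-\cos2\theta$, we have
\begin{equation}\label{eq:barrier}
\partial_\theta b(t,\theta)=1\qquad\text{whenever } t\in a(\theta)+2\pi\Z .
\end{equation}
These curves will serve as barriers. Let $B(\tau,\theta)=\zeta(\tau)\,b(\tau-2,\theta)$, where $\zeta$ is smooth, $\zeta=0$ for $\tau\le1$, and $\zeta=1$ for $\tau\ge1.4$. Then $\partial_\theta B=1$ on the curve $\tau=2+a(\theta)$, which lies in $1.4<\tau<3$.

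We shall use the Leray--Schauder continuation principle in the following form. Consider the zeros, or the fixed points, of a continuous one-parameter family of maps between manifolds of the same dimension, defined on an open set. Every compact component of the solution set has a compact open neighborhood in the solution set, and the total index of this neighborhood does not depend on the parameter.

\begin{lemma}\label{lem:collar}
Let $(Y,h)$ be $\R^m$ or $S^1\times\R^m$ with the flat metric, and let $u_\tau$, $\tau\in I$, be a smooth family of functions supported in a fixed compact set. For small $\eps>0$ there is a smooth family of metrics on $Y\times[0,1]$, equal to $h+ds^2$ near $s=0$, near $s=1$ and outside a compact set, with the following property. The geodesics leaving $\{s=0\}$ orthogonally have $\dot s>0$, and the restrictions to $TY$ of their unit covectors at $s=1$ run bijectively through the graph of $\eps\,du_\tau$.
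\end{lemma}

\begin{proof}
For small $\eps$ the method of characteristics gives a solution $\widetilde W$ of $|d\widetilde W|=1$ on $Y\times[0,1]$ with $\widetilde W|_{s=1}=1+\eps u_\tau$, which is $C^1$-close to $s$ and equals $s$ outside a compact set. Let $W=(1-\chi(s))s+\chi(s)\widetilde W$, where $\chi=0$ near $0$ and $\chi=1$ near $1$. Then $\partial_sW>0$. For the metric $|dW|^2(h+ds^2)$ the form $dW$ has norm one. So the gradient lines of $W$ are unit speed geodesics with covector $dW$, and the lemma follows.
\end{proof}

Let $v$ be another compactly supported function on $Y$, and let $h_s+ds^2$ be a metric on $Y\times[-1,1]$ with $h_s=h$ near $s=\pm1$. Attach the collar of $u_\tau$ on the left and the mirrored collar of $-v$ on the right. The double of the resulting manifold $Y\times[-2,2]$ is $Y\times S^1$, with a smooth reflection-invariant metric. Put $n=\dim Y+1$. In our examples $Y$ embeds into an open ball $B^{n-1}$, and $B^{n-1}\times S^1$ is equivariantly diffeomorphic to the complement of a great $(n-2)$-sphere in $S^n$. Thus there are reflection-invariant metrics on $S^n$ which agree with ours over any prescribed compact subset of $Y$.

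Chords are geodesic arcs orthogonal to the equator at both ends. Call a chord \emph{direct} if it runs from $s=-2$ to $s=2$ with $\dot s>0$. This is an open condition, and direct chords are half-chords of simple orbits. They correspond to geodesics across $Y\times[-1,1]$ which start on the graph of $\eps\,du_\tau$ and end on the graph of $\eps\,dv$. Suppose that the second graph, transported back to $s=-1$, is the graph of $dG$. Then direct chords are the critical points of $\eps u_\tau-G$, the nullities agree, and by localization \cite{RS} the jump of $\mu$ equals the jump of the Morse index up to a fixed sign.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
In (1) and (3) we take $Y=\R^{n-1}$, $h_s=h$ and $v=0$, so that $G=0$. It then suffices to define $u_\tau$ near the origin for small $|\tau|$. Replacing $u_\tau$ by $-u_\tau$ changes the sign of $p$.

\smallskip
(1) For $q\in\R^2$ write $z=|q|^2$ and let $\theta$ be the polar angle. Let $\chi$ be supported in $(\frac12,\frac32)$ and equal to $1$ near $1$. Put $\varphi_\tau=(z-\tau)^2$ for $\tau\le0$, and
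\[
\varphi_\tau=(z-\tau)^2+e^{-1/\tau}\chi(z/\tau)\,b(1/\tau,\theta)\qquad\text{for }\tau>0 .
\]
This family is smooth. For small $\tau$, the derivative $\partial_z\varphi_\tau$ vanishes only at $z=\tau$. So the critical points are the origin, with Hessian $-4\tau\,\mathrm{Id}$, and for $\tau>0$ the points with $z=\tau$ and $\partial_\theta b(1/\tau,\theta)=0$. By \eqref{eq:barrier} the latter avoid the curves $1/\tau=2\pi j+a(\theta)$, $j\ge1$.

Let $u_\tau=\varphi_\tau(q_1)+\dots+\varphi_\tau(q_{|p|/2})$. The Morse index of the origin jumps by $|p|$, and there is no other critical point for $\tau\le0$. Among the critical points with $\tau>0$, each condition $q_i=0$ is open and closed. Let $W_j$ consist of $(0,c_0)$ and of those non-zero critical points whose first non-zero component $q_i$ satisfies $1/\tau>2\pi j+a(\theta_i)$. For large $j$, this is a compact open neighborhood of $(0,c_0)$ in the space used to define $\mathcal C$. The sets $W_j$ shrink to $(0,c_0)$, so $\mathcal C$ is a point.

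\smallskip
(2) Let $Y=S^1\times\R^{|p|}$ with coordinates $(\theta,y)$, and let $I=[-1,3]$. For $|y|^2\le4$ put
\[
u_\tau=\pm(|y|^2-\tau)^2+\kappa\,\chi(|y|^2)B(\tau,\theta),\qquad v=\cos\theta ,
\]
and extend both functions with compact support. Here $\chi=0$ on $[0,\frac14]$, $\chi=1$ on $[\frac12,\infty)$, and $\kappa\in(0,1)$ is so small that $\kappa|\chi'B|<1$. On the support of $\chi'B$ we have $\tau-|y|^2\geq\frac12$. Hence $\partial_yu_\tau=0$ if and only if $y=0$ or $|y|^2=\tau$.

Fix $\eps$ as in Lemma \ref{lem:collar} and put $r_0=\eps\kappa/2$. Let $h_s=r(s)^2d\theta^2+|dy|^2$, where $r=1$ near $s=\pm1$ and $r$ attains its minimum $r_0$ only at $s=0$. Consider the open set $\mathcal O$ of direct chords with $|y|^2<4$ at $s=\pm1$ whose angle $\theta'$ at $s=1$ lies in $(-\frac\pi2,\frac\pi2)$. For such a chord the momentum conjugate to $y$ vanishes on $Y\times[-1,1]$, so $y$ is constant there. The momentum $\xi$ conjugate to $\theta$ is constant there too, and $\dot s^2=1-\xi^2/r^2$. Thus the geodesic crosses if and only if $|\xi|<r_0$, and it then turns by the angle
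\[
\Theta(\xi)=\int_{-1}^1\frac{\xi\,ds}{r\sqrt{r^2-\xi^2}} .
\]
The function $\Theta$ is odd and $\Theta'>0$. Since $r-r_0=O(s^2)$, both $|\Theta|$ and the crossing time tend to infinity as $|\xi|\to r_0$.

The condition at $s=1$ reads $\xi=-\eps\sin\theta'$. So the lifted initial angle $\theta=\theta'-\Theta(\xi)$ increases with $\theta'$ and runs through $\R$. We obtain $\xi=w(\theta)$ for an odd function $w\colon\R\to(-r_0,r_0)$ with $w'<0$. That is, $dG=w(\theta)\,d\theta$ on the universal cover of $Y$. The chords in $\mathcal O$ are therefore the chord $c_\tau$ given by $(\theta,y)=(0,0)$, and the solutions of
\begin{equation}\label{eq:snake}
|y|^2=\tau>0,\qquad \eps\kappa\,\partial_\theta B(\tau,\theta)=w(\theta),\qquad\theta\in\R .
\end{equation}
They satisfy $|y|^2\le3$ and $|\sin\theta'|\le\frac12$, and their length is bounded if and only if $\theta$ is. Hence $\mathcal O$ is also closed in the space of chords, and $\mathcal C\subset\mathcal O$.

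The Hessian at $c_\tau$ is $\mathrm{diag}(-w'(0),\mp4\eps\tau\,\mathrm{Id})$. So $c_\tau$ is non-degenerate for $\tau\neq0$, and a suitable choice of sign gives the jump $p$. It is uniformly isolated for $\tau\le0$.

On the curve $\tau=2+a(\theta)$ we have $\eps\kappa\,\partial_\theta B=2r_0>|w|$, so \eqref{eq:snake} has no solution there. Hence $\mathcal C$ is contained in the region $0\le\tau<2+a(\theta)$. In this region of the $(\tau,\theta)$-plane, the second equation in \eqref{eq:snake} has a single, simple root at $\tau=0$, and the region does not meet $\tau=3$. By the continuation principle, the component of $(0,0)$ in its solution set is unbounded. Setting $y=(\sqrt\tau,0,\dots,0)$ lifts this component into $\mathcal C$.

\smallskip
(3) On $\R^2$ let
\[
u_\tau=q_1^2q_2+q_2^4-\tau q_2^3+\gamma(\tau)q_2,
\]
where $\gamma(\tau)=e^{1/\tau}$ for $\tau<0$ and $\gamma(\tau)=0$ for $\tau\geq0$. The critical points are given by
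\[
q_1q_2=0,\qquad q_1^2+q_2^2(4q_2-3\tau)+\gamma(\tau)=0 .
\]
For $\tau<0$ these equations force $q_1=0$ and $q_2<3\tau/4$. In that range the second expression is strictly increasing in $q_2$. So there is exactly one critical point, and it is a non-degenerate saddle. For $\tau=0$ the only critical point is the origin. For $\tau>0$ the critical points are the non-degenerate minimum $(0,3\tau/4)$ and the origin. The substitution $q_2=\tau\lambda$ turns the equation into $\lambda^2(4\lambda-3)+\gamma(\tau)/\tau^3=0$, which shows that the saddles and the minima form one smooth family $c_\tau$. For $\tau>0$ the origin is the only new chord near $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Write the Klein bottle as the quotient of $S^1\times\R$ by $(\theta,s)\mapsto(-\theta,s+4)$. For $|s|\le2$ put
\[
g_\tau=\big(1+\eps\chi(s)B(\tau,\theta)\big)^2\big(ds^2+r(s)^2d\theta^2\big).
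\]
Here $\chi\geq0$ is even, supported in $(-1,1)$, and has integral $1$. The function $r$ is smooth, even and $4$-periodic, with $r=1$ on $[-1,1]$, $r'<0$ on $(1,2)$, and $r(2)=\eps/4$. The metrics are invariant under $(\theta,s)\mapsto(\theta,-s)$, and $x=\{\theta=0\}$ is a symmetric closed geodesic of $g_0$.

Let $\xi$ be the $\theta$-component of a unit covector, and let $S$ be the annulus of unit covectors at $s=-1$ with $\dot s>0$ and $|\xi|<\eps/2$. Along a geodesic starting on $S$ we have, as long as $s\le 1$,
\[
\dot s=1+O(\eps),\qquad\dot\theta=O(\eps),\qquad\dot\xi=\eps\chi(s)\,\partial_\theta B+O(\eps^2).
\]
So between $s=-1$ and $s=1$ the momentum $\xi$ increases by $\eps\,\partial_\theta B(\tau,\theta)+O(\eps^2)$, where $\theta$ is the initial angle. Fix $\eps$ small and then take $\delta$ small. Orbits of $X'_\tau$ stay close to those of $X_\tau$ for bounded times. Hence:
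\begin{itemize}
\item[(i)] Every orbit of $X_\tau'$ starting on $S$ reaches $s=1$ with $\dot s>0$ throughout. If its initial angle satisfies $\tau=2+a(\theta)$, then $\xi$ increases by more than $2\eps/3$ on the way.
\end{itemize}
Call an orbit segment of $X_\tau'$ in $\{1\le s\le3\}$ a \emph{passage} if it runs from $s=1$ to $s=3$. We claim that, for $\delta$ small:
\begin{itemize}
\item[(ii)] Along every passage $|\xi|<\eps/3$.
\end{itemize}
Indeed, $|\xi|\le\eps/4$ at $s=2$, so otherwise the passage would contain a point with $|\xi|=\eps/3$, say with $s<2$. The geodesic through such a point conserves $\xi$ while $1\le s\le3$, and $r'\ne0$ at its turning point. So in both time directions it enters $\{s<1\}$ without reaching $s=2$. These points form a compact set, so the same holds for the orbits of $X_\tau'$ if $\delta$ is small. This is impossible on a passage. The case $s>2$ is symmetric.

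By (ii), a passage is transverse to $\{s=1\}$ and $\{s=3\}$ wherever it meets them, so it meets them only at its ends. Its endpoint lies on $S$ after the identification $(\theta,s,\xi)\mapsto(-\theta,s-4,-\xi)$. Therefore the set $\mathcal U$ of $(\tau,z)\in[0,3]\times S$ for which the orbit of $z$ continues from $s=1$ with a passage is open, and on it we have a continuous return map $P_\tau(z)\in S$ and a continuous return time.

Let $F\subset\mathcal U$ be the set of fixed points. A limit of passages of bounded duration is a passage. Together with (ii), this shows that closed subsets of $F$ with bounded return time are compact. The orbit of a fixed point has $|\xi|<\eps/3$ both at $s=-1$ and at $s=1$. By (i), $F$ does not meet the barrier $\tau=2+a(\theta)$. So $F_-=F\cap\{\tau<2+a(\theta)\}$ is open and closed in $F$, and it has no point with $\tau=3$.

At $\tau=0$ we have $B=0$ and $X_0'=X_0$. Hence $P_0(\theta,\xi)=(-\theta-\Theta_0(\xi),-\xi)$ for an odd function $\Theta_0$. Its fixed points are $(0,0)$, which corresponds to $x$, and $(\pi,0)$. At both of them $\det(\mathrm{Id}-dP_0)=4$, so both have index $+1$. If the return time were bounded on the component of $(0,x)$ in $F_-$, this component would be compact. A compact open neighborhood of it in $F_-$ would have positive index at $\tau=0$ and index zero at $\tau=3$. This contradicts the continuation principle and completes the proof.
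\end{proof}

\end{document}
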